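\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Exit problems for stochastic damped wave equations]{A short proof of the exit time asymptotics for stochastic damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

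\begin{document}

\begin{abstract}
Gasteratos, Salins and Spiliopoulos proved Freidlin--Wentzell bounds for the time that a one-dimensional damped wave equation with small multiplicative space-time white noise needs to leave a bounded, uniformly attracted set. We give a short, self-contained proof of their theorem for arbitrary locally Lipschitz nonlinearities. It needs no controllability theorem, no equicontinuity estimates and no Markov chain of excursions, and it uses the Markov property only at deterministic times. A single lemma on long controlled paths bounds the probability of exit in a unit time interval, and we sum over these intervals. The same estimates give the asymptotics of the exit shape. We also include a brief proof of uniform attraction in the supremum norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the randomly forced damped string
\begin{equation}\label{eq:model}
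\left\{\begin{aligned}
&\partial_t^2u^\epsilon+\alpha\partial_tu^\epsilon=\partial_x^2u^\epsilon+b(u^\epsilon)+\epsilon\sigma(u^\epsilon)\dot W,\qquad t>0,\ x\in(0,\ell),\\
&u^\epsilon(t,0)=u^\epsilon(t,\ell)=0,\qquad (u^\epsilon,\partial_tu^\epsilon)(0)=z,
\end{aligned}\right.
\end{equation}
where $\alpha>0$ and $\dot W$ is space-time white noise. The process $Z^\epsilon_z=(u^\epsilon,\partial_tu^\epsilon)$ takes values in $\e=C_0(0,\ell)\times C^{-1}(0,\ell)$. Let $D\subset\e$ be a bounded set which the noiseless flow attracts uniformly to an equilibrium $z^*$. We ask how fast the exit time $\tau_D^{\epsilon,z}$ from $D$ grows as $\epsilon\to0$, and where the exit occurs.

For diffusions in $\R^d$, Freidlin and Wentzell \cite{FW} answered both questions in terms of the \emph{quasipotential} $V(z^*,G)$, the least energy needed to steer the system from $z^*$ to a set $G$. Their proof (see also \cite[Section 5.7]{DZ}) cuts the trajectory into excursions between two small spheres around $z^*$ and then shrinks the spheres. This last step requires a continuity property of $V$ which is delicate in infinite dimensions. It is a hypothesis in \cite{SBD}. It is derived from controllability results in \cite{SS} for reaction-diffusion systems and in \cite{CS} for wave equations with additive noise.

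For \eqref{eq:model} with polynomial $b$, this program was carried out by Gasteratos, Salins and Spiliopoulos. Their main result \cite[Theorems 7.1 and 7.2]{GSS} is that, for invariant $D$ and positive $\sigma$,
\begin{equation}\label{eq:main}
V(z^*,\partial D)\le\liminf_{\epsilon\to0}\epsilon^2\log\ex[\tau_D^{\epsilon,z}]\le\limsup_{\epsilon\to0}\epsilon^2\log\ex[\tau_D^{\epsilon,z}]\le V(z^*,\bar D^c),
\end{equation}
along with the corresponding bounds in probability. We know of no other proof. The one given here is simpler in three respects.

a) \emph{No excursions.} For closed $N\subset\partial D$ we bound the probability of leaving through $N$ during one late time interval $(T-1,T]$, uniformly over all starting points in $D$. The Markov property at integer times then gives
\begin{equation}\label{eq:introflux}
\pr\big[T<\tau\le t,\ Z_z^\epsilon(\tau)\in N\big]\le e^{-s/\epsilon^2}\,\ex[\tau\wedge t],\qquad \tau=\tau_D^{\epsilon,z},
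\end{equation}
for $s$ below the cost of reaching $N$. Both the lower bound in \eqref{eq:main} and the concentration of the exit shape follow from \eqref{eq:introflux} in a few lines. The two spheres, the embedded Markov chain and the estimates \cite[Lemmas 7.2, 7.3, 7.5]{GSS} on its steps are not needed.

b) \emph{No controllability theorem and no equicontinuity.} The deterministic input for \eqref{eq:introflux} is Lemma \ref{lem:long}. In its proof we take a weak limit of the forcing terms, which makes the paths converge pointwise in time, and we join the limit to $z^*$ by multiplying by a cutoff function. This replaces the compactness, weak continuity, exact controllability and inner regularity results \cite[Lemmas 5.2, 5.3(1), 6.2, 6.3]{GSS}.

c) \emph{An explicit semigroup.} We add $\alpha^2u^\epsilon/4$ to both sides of \eqref{eq:model} before localizing the coefficients. The linear flow is then $e^{-\alpha t/2}$ times a rotation of the circle, so the exit problem does not require the decay theorem \cite[Theorem 3.1]{GSS}.

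Several ideas are borrowed. The factor $e^{-\alpha t/2}$ is used with d'Alembert's formula in \cite{GSS}. The passage to a path on $(-\infty,0]$, and its convergence at $-\infty$ first in $\e$ and then in the energy space, come from \cite[Lemma 6.3]{GSS} and the earlier papers \cite{CR,CS}. Our cutoff is a second-order version of the classical interpolation between nearby paths; see \cite{FW} and, for delay equations, \cite{Lip}. Looking back over a long deterministic time interval is familiar from Sowers' approach to large deviations of invariant measures \cite{Sow,CR}, which has recently been applied to wave equations in \cite{LLSW}. Exit probabilities are summed over a partition of the time axis in, for example, \cite{BG}. Our finite-time estimates follow the variational method of \cite{BDM,Sal}. No result of \cite{GSS} is used. Beyond textbook facts, we quote only the variational formula \eqref{eq:BD} for the Brownian sheet.

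Two comments on the statements are in order. First, the lower bound in \eqref{eq:main} is proved for every $z$ in the interior of $D$, and so for every $z\in D$ when $D$ is open. This condition is used implicitly in \cite[Lemma 7.4]{GSS} and cannot be removed (Remark \ref{rem:boundary}). Second, we recover parts (1) and (3) of the exit shape theorem \cite[Theorem 7.3]{GSS}. Part (2) is false for general starting points (Remark \ref{rem:early}), and we prove a corrected version.

Section \ref{sec:setup} fixes notation and describes the semigroup. Section \ref{sec:attraction} reproves uniform attraction; it supplies examples of sets $D$ and plays no part in the proof of \eqref{eq:main}. Section \ref{sec:ldp} contains the finite-time estimates and Section \ref{sec:long} the lemma on long paths. The exit problem is solved in Section \ref{sec:exit}, where \eqref{eq:main} appears as Theorems \ref{thm:upper} and \ref{thm:lower}.

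\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and assumptions}
Let $H=L^2(0,\ell)$ and $\h_1=H_0^1(0,\ell)\times H$, and let $e_k$, $a_k$ be the Dirichlet eigenfunctions and eigenvalues of $-\partial_x^2$. The space $C_0(0,\ell)$ consists of the continuous functions on $[0,\ell]$ that vanish at both ends. The space $C^{-1}(0,\ell)$ consists of the distributions $v=\hat v'$ with $\hat v\in C[0,\ell]$ and $\hat v(0)=0$. The norm of $\e$ is $|(u,v)|_\e=|u|_\infty+|\hat v|_\infty$. We write $\Pi_1(u,v)=u$, $\bar D^c=\e\setminus\bar D$ and $|\phi|_T=\sup_{0\le t\le T}|\phi(t)|_\e$. Balls, closures and distances refer to $\e$ unless we say otherwise.

A \emph{control} is a function $h(t,x)$ with finite space-time $L^2$ norm $\|h\|$, and its \emph{energy} is $I(h)=\frac12\|h\|^2$. A \emph{controlled path} is a continuous $\e$-valued mild solution of \eqref{eq:model} with $h$ in place of $\epsilon\dot W$.

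\begin{asm}\label{A1}
The functions $b,\sigma$ are locally Lipschitz, and $z^*=(x^*,0)$, where $x^*\in C_0(0,\ell)$ solves $\partial_x^2x^*+b(x^*)=0$.
\end{asm}

\begin{asm}\label{A2}
$D\subset\e$ is a bounded Borel set containing $z^*$. The noiseless solutions $Z_z^0$, $z\in D$, are global, and
$\omega(t):=\sup_{z\in D}|Z_z^0(t)-z^*|_\e\to0$ as $t\to\infty$.
\end{asm}

\begin{asm}\label{A3}
We have $\sigma>0$ and $z^*\in\intr D$. Moreover, $Z_z^0(t)\in D$ for all $z\in D$ and $t\ge0$.
\end{asm}

Assumption \ref{A1} covers the polynomials of \cite{GSS} and the Lipschitz modifications of them used there. Assumptions \ref{A1} and \ref{A2} are in force from Section \ref{sec:ldp} on. As in \cite{GSS}, Assumption \ref{A3} is not needed for the exit time upper bound.

\begin{dfn}[Quasipotentials]
For $G\subset\e$, $V(z^*,G)$ is the infimum of the energies of controlled paths $\phi:[0,T]\to\e$, $T>0$, with $\phi(0)=z^*$ and $\phi(T)\in G$. The quantities $V_D(z^*,G)$ and $V_{\bar D}(z^*,G)$ are defined in the same way, with the constraint that $\phi([0,T))$ lies in $D$ or $\bar D$, respectively.
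\end{dfn}

\subsection{The semigroup}
Set $\cL=(\partial_t+\alpha/2)^2-\partial_x^2$. Let $U(t)$ be the solution operator of $\cL u=0$ with Dirichlet conditions, acting on pairs $(u,\partial_tu)$.

\begin{lem}\label{lem:group}
The embedding $\h_1\subset\e$ is compact. On both spaces, $U$ is a strongly continuous group with $|U(t)|\le Me^{-\alpha t/2}$ for some $M$ and all $t\in\R$.
\end{lem}

\begin{proof}
For a function $F$ on $\T=\R/2\ell\mathbb Z$ define $JF=(u,v)$ by
\[
u(x)=F(x)-F(-x),\qquad v=\partial_x\big[F(x)+F(-x)\big]-\tfrac\alpha2u .
\]
The map $J$ is bounded from $C(\T)$ to $\e$ and from $H^1(\T)$ to $\h_1$, and its kernel consists of the constants. In both cases it has the bounded right inverse
\begin{equation}\label{eq:inverse}
F(\pm x)=\frac12\Big(\hat v(x)+\frac\alpha2\int_0^xu(y)\,dy\pm u(x)\Big),\qquad x\in[0,\ell].
\end{equation}
By d'Alembert's formula, the solution with data $JF$ is $e^{-\alpha t/2}[F(t+x)-F(t-x)]$. That is,
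\begin{equation}\label{eq:rotation}
U(t)JF=e^{-\alpha t/2}J[F(t+\cdot)].
\end{equation}
The lemma follows, since $H^1(\T)\subset C(\T)$ is compact and rotations form a strongly continuous group of isometries of both spaces.
\end{proof}

\section{Exponential decay and uniform attraction in the supremum norm}\label{sec:attraction}

The next result contains \cite[Theorem 3.1]{GSS}, which is the case $b=0$, and \cite[Theorem 4.1]{GSS}. We read the constant $\lambda_b$ of the latter as the lowest eigenvalue of the linearization, which is how its proof uses it.

\begin{thm}[Uniform attraction]\label{thm:attraction}
Let Assumption \ref{A1} hold with $b\in C^1$, and suppose that the lowest Dirichlet eigenvalue $\lambda$ of $-\partial_x^2-b'(x^*)$ is positive. For $0<\theta<\frac\alpha2\wedge\frac\lambda\alpha$ there are $C,\rho>0$ such that
\[
|Z_z^0(t)-z^*|_\e\le Ce^{-\theta t}|z-z^*|_\e\qquad\text{for all }t\ge0\text{ and }|z-z^*|_\e<\rho .
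\]
\end{thm}

\begin{proof}
Fix $\theta'\in(\theta,\frac\alpha2\wedge\frac\lambda\alpha)$, and let $S(t)$ be the semigroup of the equation linearized at $z^*$. In the eigenbasis of $-\partial_x^2-b'(x^*)$ each mode solves $y''+\alpha y'+\mu y=0$ with $\mu\ge\lambda$, and the sum of $y'^2+\mu y^2$ over the modes is equivalent to the squared $\h_1$ norm. The characteristic roots have real part less than $-\theta'$, so $y'^2+\mu y^2$ is at most $C_\mu e^{-2\theta't}$ times its initial value. For $\mu\ge\alpha^2$ the constant is uniform, because $e^{\alpha t}(y'^2+\alpha yy'+\mu y^2)$ is conserved. Hence $|S(t)|\le Ce^{-\theta't}$ on $\h_1$. For $z\in\e$, Duhamel's formula reads
\[
S(t)z=U(t)z+\int_0^tS(t-r)\Big(0,\big(\tfrac{\alpha^2}4+b'(x^*)\big)\Pi_1U(r)z\Big)\,dr .
\]
The integrand has $\h_1$ norm at most $Ce^{-\theta'(t-r)-\alpha r/2}|z|_\e$. Thus $|S(t)|\le C_1e^{-\theta't}$ on $\e$ for some $C_1\ge1$.

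Choose $r_0>0$ so that $\ell\,|b(x^*+w)-b(x^*)-b'(x^*)w|_\infty\le C_1^{-1}(\theta'-\theta)|w|_\infty$ when $|w|_\infty\le r_0$. As long as $Z^0_z$ stays within $r_0$ of $z^*$, Duhamel's formula shows that $m(t)=e^{\theta't}|Z_z^0(t)-z^*|_\e$ satisfies
\[
m(t)\le C_1m(0)+(\theta'-\theta)\int_0^tm(r)\,dr .
\]
Gr\"onwall's inequality gives the stated bound with $C=C_1$ during this time. If $\rho=r_0/C_1$, the distance $r_0$ is therefore never reached.
\end{proof}

In particular, $\{z:\sup_{t\ge0}|Z_z^0(t)-z^*|_\e<\rho\}$ is bounded, invariant and uniformly attracted to $z^*$. It is open, because by the theorem only a fixed bounded range of $t$ matters in its definition.

\section{Well-posedness and uniform large deviations}\label{sec:ldp}

\subsection{The localized equation}
Let $R=1+\sup_{z\in D}|z|_\e$ and $\pi(u)=(-R)\vee(u\wedge R)$. Put
\[
f(u)=b(\pi(u))+\tfrac{\alpha^2}4\pi(u),
\]
and from now on write $\sigma$ for $\sigma\circ\pi$. Both functions are bounded and Lipschitz, and $\cL x^*=f(x^*)$. Under Assumption \ref{A3} we also have $\inf\sigma>0$. We work with the equation $\cL u=f(u)+\sigma(u)(h+\epsilon\dot W)$, whose mild form is
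\begin{equation}\label{eq:mild}
Z(t)=U(t)z+\int_0^tU(t-r)\big(0,f(u(r))+\sigma(u(r))h(r)\big)\,dr+\epsilon\Gamma_{\sigma(u)}(t),\qquad u=\Pi_1Z,
\end{equation}
where $\Gamma_\Psi(t)=\int_0^tU(t-r)(0,\Psi(r)\,dW(r))$. For a continuous process $Z=(u,v)$, \eqref{eq:mild} is equivalent to the following equations for its Fourier coefficients:
\[
du_k=v_k\,dt,\qquad dv_k=\big(-\alpha v_k-(a_k+\tfrac{\alpha^2}4)u_k+\langle f(u)+\sigma(u)h,e_k\rangle\big)dt+\epsilon\langle\sigma(u)e_k,dW\rangle .
\]
While $Z$ is within distance $1$ of $D$, these are also the equations of the original problem. Hence the localization changes neither the exit time and exit shape nor $V_D$ and $V_{\bar D}$. It does not change $V(z^*,\partial D)$ or $V(z^*,\bar D^c)$ either, since a competing path can be stopped in the target set before its distance from $D$ reaches $1$.

\begin{lem}\label{lem:conv}
Let $\Psi$ be a predictable random field with $\beta:=\sup_{r\le T,\,y}\ex|\Psi(r,y)|^8<\infty$. Then $\Gamma_\Psi$ has continuous paths in $\e$, and $\ex|\Gamma_\Psi|_t^8\le C_T\,\beta t$ for $t\le T$.
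\end{lem}

\begin{proof}
Let $d(x)=\dist(x,2\ell\mathbb Z)$. By \eqref{eq:inverse} and \eqref{eq:rotation},
\[
\Gamma_\Psi(t)=\tfrac12e^{-\alpha t/2}J[Y(t,t+\cdot)],\qquad Y(t,\xi)=\int_0^t\int_0^{d(\xi-r)}e^{\alpha r/2}\Psi(r,y)\,W(dy\,dr).
\]
The regions of integration for $(t,\xi)$ and $(t',\xi')$ differ by a set of area at most $\ell|t-t'|+T|\xi-\xi'|$. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
\ex|Y(t,\xi)-Y(t',\xi')|^8\le C_T\,\beta\,(|t-t'|+|\xi-\xi'|)^4 .
\]
By Kolmogorov's criterion, the $\frac18$-H\"older seminorm of $Y$ on $[0,T]\times\T$ has eighth moment at most $C_T\beta$. Finally, $Y(0,\cdot)=0$.
\end{proof}

Let $h$ be predictable with $\|h\|\le K$ almost surely. On adapted processes in $L^8(\Omega;C([0,t];\e))$, $t\le 1$, the right side of \eqref{eq:mild} has Lipschitz constant $C(t+Kt^{1/2}+\epsilon t^{1/8})$. Picard iteration on successive short intervals therefore gives a unique global solution $Z_z^{\epsilon,h}$. As usual, $Z_z^\epsilon:=Z_z^{\epsilon,0}$ is a measurable function of $W$ and a time-homogeneous Markov process. The controlled paths are $X_z^h:=Z_z^{0,h}$.

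Let $k$ be a second such control. Subtract the equations for $Z_z^{\epsilon,h}$ and $X^k_y$, whose positions we call $u$ and $\tilde u$, and write $\sigma(u)h-\sigma(\tilde u)k=\sigma(u)(h-k)+(\sigma(u)-\sigma(\tilde u))k$. Gr\"onwall's inequality with the integrable weight $C(1+|k(r)|_H)$ yields
\begin{equation}\label{eq:gronwall}
|Z_z^{\epsilon,h}-X_y^k|_T\le C_{T,K}\big(|z-y|_\e+\|h-k\|+\epsilon|\Gamma_{\sigma(u)}|_T\big),\qquad \ex|\Gamma_{\sigma(u)}|_T\le C_T .
\end{equation}

Uniform attraction will be used in the following form. If $z\in D$, $\phi\in C([0,T];\bar D)$ and $|\phi-X_z^0|_T\le1$, then
\begin{equation}\label{eq:attract}
|\phi(T)-z^*|_\e\le\omega(T)+|\phi-X_z^0|_T .
\end{equation}
Indeed, $X_z^0$ then stays within distance $1$ of $D$, so on $[0,T]$ it is the noiseless solution of Assumption \ref{A2}.

\subsection{Uniform large deviations}
Regard $W$ as a Brownian sheet on $[0,T]\times[0,\ell]$ and set $W^h(t,x)=W(t,x)+\int_0^t\int_0^xh$. The Budhiraja--Dupuis formula \cite[Theorem 4]{BDM} states, after scaling, that for every bounded measurable functional $\Phi$ of the sheet,
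\begin{equation}\label{eq:BD}
-\epsilon^2\log\ex\, e^{-\Phi(W)/\epsilon^2}=\inf_h\ex\big[I(h)+\Phi(W^{h/\epsilon})\big].
\end{equation}
The infimum is over predictable $h$ with $I(h)<\infty$ almost surely.

\begin{prop}\label{prop:ldp}
Let $T,\delta>0$ and $0\le s<s'$. There are $\rho,\epsilon_0>0$ such that for $\epsilon<\epsilon_0$ and all $z,y\in\e$ with $|z-y|_\e<\rho$:
\begin{enumerate}
\item $\pr\big[\,|Z_z^\epsilon-X_y^h|_T\ge\delta\text{ for every control $h$ with }I(h)\le s'\,\big]\le e^{-s/\epsilon^2}$;
\item $\pr\big[\,|Z_z^\epsilon-X_y^h|_T<\delta\,\big]\ge e^{-s'/\epsilon^2}$ for every deterministic $h$ with $I(h)\le s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=(s'-s)/(4s')$. By \eqref{eq:gronwall} and Markov's inequality, we can choose $\rho$ and $\epsilon_0$ so that
\begin{equation}\label{eq:kappa}
\pr\big[\,|Z_z^{\epsilon,k}-X_y^k|_T\ge\delta\,\big]\le\kappa
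\end{equation}
for all predictable $k$ with $I(k)\le s'$ almost surely. Write $Z_z^\epsilon=\cS(W)$. For such $k$, Girsanov's theorem and uniqueness give $\cS(W^{k/\epsilon})=Z_z^{\epsilon,k}$. For a Borel set $A$ of paths, \eqref{eq:BD} with $\Phi=2s'\one_{\{\cS\notin A\}}$ reads
\[
-\epsilon^2\log\Big(\pr[Z_z^\epsilon\in A]+e^{-2s'/\epsilon^2}\pr[Z_z^\epsilon\notin A]\Big)=\inf_h\ex\Big[I(h)+2s'\one_{\{\cS(W^{h/\epsilon})\notin A\}}\Big].
\]

(1) Let $A$ be the closed set of paths in question. Given a predictable $h$, let $k$ be $h$ switched off when its accumulated energy reaches $s'$. By \eqref{eq:kappa}, $\cS(W^{k/\epsilon})\notin A$ with probability at least $1-\kappa$. On this event either $I(h)>s'$ or $h=k$, and in both cases the integrand is at least $s'$. The infimum is thus at least $(1-\kappa)s'\ge s$.

(2) Let $A$ be the open $\delta$-ball around $X_y^h$. Using $h$ itself and \eqref{eq:kappa}, we see that the infimum is at most $s+2s'\kappa=(s+s')/2$. Hence $\pr[Z_z^\epsilon\in A]\ge e^{-(s+s')/(2\epsilon^2)}-e^{-2s'/\epsilon^2}$, which exceeds $e^{-s'/\epsilon^2}$ for small $\epsilon$.
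\end{proof}

\section{Long controlled paths and the quasipotential}\label{sec:long}

A path that remains near $D$ for a long time and then comes close to $N$ must pay almost the full price $V_{\bar D}(z^*,N)$, wherever it starts.

\begin{lem}\label{lem:long}
Let Assumptions \ref{A1}--\ref{A3} hold, let $N\subset\partial D$ be closed, and let $0\le s<V_{\bar D}(z^*,N)$. There is $n\in\N$ such that every controlled path which has duration at least $n$, stays within $1/n$ of $D$ and ends within $1/n$ of $N$ has energy greater than $s$.
\end{lem}

\begin{proof}
Suppose that for each $n$ there is such a path $\phi_n$ whose control satisfies $I(h_n)\le s$. Parametrize it by $[-T_n,0]$, where $T_n\ge n$, and let $u_n=\Pi_1\phi_n$. Set $g_n=f(u_n)+\sigma(u_n)h_n$, and extend $g_n$ and $h_n$ by zero to $(-\infty,0]$.

\smallskip\noindent\emph{Step 1: A limiting path.}
Let $\mathcal X=L^2((-\infty,0),e^{\alpha r/2}dr;H)$. For $g\in\mathcal X$ and $t\le0$ put
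\[
\cK_tg=\int_{-\infty}^tU(t-r)(0,g(r))\,dr .
\]
By Lemma \ref{lem:group} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:K}
|\cK_tg|_{\h_1}^2\le C\int_{-\infty}^te^{-\alpha(t-r)/2}|g(r)|_H^2\,dr .
\end{equation}
So each $\cK_t$ is bounded from $\mathcal X$ to $\h_1$, and compact from $\mathcal X$ to $\e$. Since $f$ and $\sigma$ are bounded, $(g_n)$ is bounded in $\mathcal X$. Along a subsequence, $g_n\to g$ weakly in $\mathcal X$ and $h_n\to h$ weakly in $L^2$, with $I(h)\le s$. The points $\phi_n(-T_n)$ are bounded in $\e$. Therefore, for every $t\le0$,
\[
\phi_n(t)=U(t+T_n)\phi_n(-T_n)+\cK_tg_n\longrightarrow\phi(t):=\cK_tg\qquad\text{in }\e .
\]
It follows that $\phi(t)\in\bar D$ for all $t\le 0$ and that $\phi(0)\in N$.

Let $u=\Pi_1\phi$, and let $\zeta\in L^2$ have bounded support. By dominated convergence, $f(u_n)\zeta\to f(u)\zeta$ and $\sigma(u_n)\zeta\to\sigma(u)\zeta$ in $L^2$. Testing $g_n$ against $\zeta$ thus gives $g=f(u)+\sigma(u)h$. So on every bounded interval $\phi$ is a controlled path with control $h$.

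\smallskip\noindent\emph{Step 2: Behavior at $-\infty$.}
Let $\eta(t)=\|h\one_{(-\infty,t]}\|$, which tends to $0$ as $t\to-\infty$. Fix $T>0$, and for $t<0$ choose $z_t\in D$ within $1/|t|$ of $\phi(t-T)$. By \eqref{eq:gronwall},
\[
|\phi(t-T+\cdot)-X_{z_t}^0|_T\le C\big(1/|t|+\eta(t)\big)\longrightarrow0\qquad\text{as }t\to-\infty .
\]
Then \eqref{eq:attract} gives $\limsup_{t\to-\infty}|\phi(t)-z^*|_\e\le\omega(T)$. As $T$ is arbitrary, $\phi(t)\to z^*$ in $\e$.

Put $w=u-x^*$ and $q=g-f(x^*)$, so that $|q|\le C(|w|+|h|)$ pointwise. Sending the initial time to $-\infty$ in the mild equation for the constant path $z^*$ gives $z^*=\cK_tf(x^*)$. Hence $(w,\partial_tw)(t)=\cK_tq$ and $\cL w=q$. By \eqref{eq:K},
\begin{equation}\label{eq:past}
|(w,\partial_tw)(t)|_{\h_1}\le C\Big(\sup_{r\le t}|w(r)|_\infty+\eta(t)\Big)\longrightarrow0\qquad\text{as }t\to-\infty .
\end{equation}

\smallskip\noindent\emph{Step 3: Cutting off the past.}
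Fix a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $m>1$ let $\chi(t)=\chi_0(t+m)$ and
\[
\tilde u=x^*+\chi w\qquad\text{on }[-m,0].
\]
The path $\tilde\phi=(\tilde u,\partial_t\tilde u)$ starts at $z^*$. By the product rule, applied to each Fourier coefficient, it is a controlled path with control
\[
\tilde h=\frac{\cL\tilde u-f(\tilde u)}{\sigma(\tilde u)}
=\frac{f(x^*)-f(\tilde u)+\chi q+2\chi'\partial_tw+(\chi''+\alpha\chi')w}{\sigma(\tilde u)} .
\]
On $[1-m,0]$ we have $\tilde\phi=\phi$ and $\tilde h=h$. On $[-m,1-m]$ we have $|\tilde h|\le C(|w|+|\partial_tw|+|h|)$, with $C$ independent of $m$. By \eqref{eq:past}, the energy spent on this unit interval and the supremum of $|\tilde\phi-z^*|_\e$ over it both tend to $0$ as $m\to\infty$. Since $z^*\in\intr D$, for large $m$ the path $\tilde\phi$ runs from $z^*$ to $N$ inside $\bar D$, with energy at most $s+o(1)$. This contradicts $s<V_{\bar D}(z^*,N)$.
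\end{proof}

\section{Exit from a domain of attraction}\label{sec:exit}

For $z\in D$ let $\tau_D^{\epsilon,z}=\inf\{t>0:Z_z^\epsilon(t)\notin D\}$. The filtration satisfies the usual conditions, so this is a stopping time. In proofs we write $\tau$ and $Z$, and indicate the starting point by $\pr_z$ and $\ex_z$. By continuity, $Z$ lies in $\bar D$ up to time $\tau$, and $Z(\tau)\in\partial D$ when $\tau<\infty$.

\subsection{Exit time upper bound}

\begin{thm}[Exit time upper bound]\label{thm:upper}
Under Assumptions \ref{A1} and \ref{A2}, for all $z\in D$ and $\delta>0$,
\[
\limsup_{\epsilon\to0}\epsilon^2\log\ex[\tau_D^{\epsilon,z}]\le V(z^*,\bar D^c),\qquad
\lim_{\epsilon\to0}\pr\big[\epsilon^2\log\tau_D^{\epsilon,z}>V(z^*,\bar D^c)+\delta\big]=0 .
\]
\end{thm}

We use the classical argument of repeated attempts, in a form that also records the place of exit.

\begin{lem}\label{lem:attempts}
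Let $G\subset\e$ be open. Suppose that the path $X_{z^*}^h$, defined on $[0,T_0]$, ends in $\bar D^c$ and meets $\partial D$ only in $G$. For every $s>I(h)$ there is $T>0$ such that, for small $\epsilon$ and all $z\in D$,
\[
\ex_z[\tau]\le2T\Big(1+e^{s/\epsilon^2}\,\pr_z[\tau<\infty,\ Z(\tau)\in G]\Big).
\]
\end{lem}

\begin{proof}
The range of $X_{z^*}^h$ is compact and misses the closed set $\partial D\setminus G$. So every path that is uniformly close enough to $X^h_{z^*}$ also ends in $\bar D^c$ and meets $\partial D$ only in $G$. Proposition \ref{prop:ldp}(2) gives an open ball $B$ around $z^*$, of radius $\rho\le1$, such that for small $\epsilon$
\[
\pr_y[\tau\le T_0,\ Z(\tau)\in G]\ge e^{-s/\epsilon^2},\qquad y\in B\cap D .
\]
Choose $T\ge T_0$ with $\omega(T)<\rho/2$. By \eqref{eq:attract} and \eqref{eq:gronwall}, for small $\epsilon$,
\[
\pr_y[\tau>T,\ Z(T)\notin B]\le\pr_y\big[\,|Z-X_y^0|_T>\rho/2\,\big]\le\tfrac12,\qquad y\in D .
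\]
Let $p_k=\pr_z[\tau>kT]$. For $k\ge1$, the Markov property at times $kT$ and $(k-1)T$ gives
\[
e^{s/\epsilon^2}\,\pr_z\big[kT<\tau\le(k+1)T,\ Z(\tau)\in G\big]\ge\pr_z[\tau>kT,\ Z(kT)\in B]\ge p_k-\tfrac12p_{k-1}.
\]
Summing over $1\le k\le m$, we obtain $\sum_{k=1}^mp_k\le1+2e^{s/\epsilon^2}\pr_z[\tau<\infty,\ Z(\tau)\in G]$ for every $m$. It remains to note that $\ex_z[\tau]\le T(1+\sum_{k\ge1}p_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For any $s>V(z^*,\bar D^c)$, Lemma \ref{lem:attempts} with $G=\e$ gives $\ex_z[\tau]\le4Te^{s/\epsilon^2}$ for small $\epsilon$. This proves the first assertion. The second follows by Markov's inequality.
\end{proof}

Under Assumption \ref{A3}, the function $u=x^*+t^2e_1$ defines a controlled path from $z^*$, with control $(\cL u-f(u))/\sigma(u)$, and this path leaves $\bar D$. So in that case $V(z^*,\partial D)\le V(z^*,\bar D^c)<\infty$, and $\tau$ is almost surely finite for small $\epsilon$.

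\subsection{Exit time lower bound}

\begin{thm}[Exit time lower bound]\label{thm:lower}
Under Assumptions \ref{A1}--\ref{A3}, for all $z\in\intr D$ and $\delta>0$,
\[
\lim_{\epsilon\to0}\pr\big[\epsilon^2\log\tau_D^{\epsilon,z}\le V(z^*,\partial D)-\delta\big]=0,\qquad
\liminf_{\epsilon\to0}\epsilon^2\log\ex[\tau_D^{\epsilon,z}]\ge V(z^*,\partial D).
\]
\end{thm}

The proof rests on the inequality \eqref{eq:introflux}, which we now establish.

\begin{lem}\label{lem:flux}
Let Assumptions \ref{A1}--\ref{A3} hold, let $N\subset\partial D$ be closed, and let $s<V_{\bar D}(z^*,N)$. There are $T,\rho,\epsilon_0>0$ such that for $\epsilon<\epsilon_0$ and $z\in D$:
\begin{enumerate}
\item $\pr_z[T<\tau\le t,\ Z(\tau)\in N]\le e^{-s/\epsilon^2}\,\ex_z[\tau\wedge t]$ for all $t>0$;
\item $\pr_z[\tau\le T,\ Z(\tau)\in N]\le e^{-s/\epsilon^2}$ if $|z-z^*|_\e<\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
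We first find $T\ge1$ such that, for small $\epsilon$,
\begin{equation}\label{eq:window}
\sup_{y\in D}\pr_y[T-1<\tau\le T,\ Z(\tau)\in N]\le e^{-s/\epsilon^2}.
\end{equation}
If $s<0$, both this and (2) are trivial. Otherwise fix $s'\in(s,V_{\bar D}(z^*,N))$, take $n$ from Lemma \ref{lem:long} for the level $s'$, and set $T=n+1$. On the event in \eqref{eq:window}, consider any $h$ with $|Z-X_y^h|_T<1/n$. The restriction of $X_y^h$ to $[0,\tau]$ has the three properties listed in Lemma \ref{lem:long}, so $I(h)>s'$. Proposition \ref{prop:ldp}(1) with $\delta=1/n$ now gives \eqref{eq:window}.

The same argument proves (2). Here we compare $Z$ with the paths $X_{z^*}^h$, and meet the condition on the duration by first resting at $z^*$ for time $n$, which costs nothing.

Finally, \eqref{eq:window} and the Markov property at an integer time $k\ge1$ give
\[
\pr_z[T+k-1<\tau\le T+k,\ Z(\tau)\in N]\le e^{-s/\epsilon^2}\,\pr_z[\tau>k].
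\]
The intervals with $1\le k\le t$ cover $(T,t]$, and $\sum_{1\le k\le t}\pr_z[\tau>k]\le\ex_z[\tau\wedge t]$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $U$ is a group and $f$ is Lipschitz, the noiseless equation is also well posed backward in time. So $y\mapsto X_y^0(t)$ is a homeomorphism of $\e$. It maps $D$ into $D$, hence $\intr D$ into $\intr D$. The compact set $X_z^0([0,T])$ therefore has positive distance from $D^c$, and \eqref{eq:gronwall} gives
\begin{equation}\label{eq:noearly}
\lim_{\epsilon\to0}\pr_z[\tau\le T]=0\qquad\text{for every }T>0 .
\end{equation}
Let $a<s<V(z^*,\partial D)$. Since $V\le V_{\bar D}$, Lemma \ref{lem:flux}(1) applies with $N=\partial D$ and $t=e^{a/\epsilon^2}$. It yields
\[
\pr_z\big[\tau\le e^{a/\epsilon^2}\big]\le\pr_z[\tau\le T]+e^{(a-s)/\epsilon^2}\longrightarrow0 .
\]
In particular, $\ex_z[\tau]\ge\frac12e^{a/\epsilon^2}$ for small $\epsilon$. As $a<V(z^*,\partial D)$ is arbitrary, both assertions follow.
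\end{proof}

This completes the proof of \eqref{eq:main}.

\subsection{The exit shape}
The next notion is taken from \cite[Definition 7.1]{GSS}.

\begin{dfn}
A point $y\in\partial D$ is \emph{regular} if there are controlled paths of arbitrarily small energy which start at $y$ and lie in $\bar D^c$ at all later times of their interval of definition.
\end{dfn}

\begin{thm}[Exit shape asymptotics]\label{thm:shape}
Let Assumptions \ref{A1}--\ref{A3} hold, let $z\in\intr D$, and let $N\subset\partial D$ be closed.
\begin{enumerate}
\item If $V_{\bar D}(z^*,N)>V(z^*,\bar D^c)$, then $\pr[Z_z^\epsilon(\tau_D^{\epsilon,z})\in N]\to0$ as $\epsilon\to0$.
\item For every $s<V_{\bar D}(z^*,N)$ there are $T,\rho>0$, independent of $z$, such that
\[
\limsup_{\epsilon\to0}\epsilon^2\log\pr\big[\tau_D^{\epsilon,z}>T,\ Z_z^\epsilon(\tau_D^{\epsilon,z})\in N\big]\le V(z^*,\bar D^c)-s,
\]
and the condition $\tau_D^{\epsilon,z}>T$ may be omitted if $|z-z^*|_\e<\rho$. In particular, for $z=z^*$,
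\begin{equation}\label{eq:shapeUB}
\limsup_{\epsilon\to0}\epsilon^2\log\pr\big[Z_z^\epsilon(\tau_D^{\epsilon,z})\in N\big]\le V(z^*,\bar D^c)-V_{\bar D}(z^*,N).
\end{equation}
\item If $D$ is open, $y\in\partial D$ is regular and $\eta>0$, then
\[
\liminf_{\epsilon\to0}\epsilon^2\log\pr\big[\,|Z_z^\epsilon(\tau_D^{\epsilon,z})-y|_\e<\eta\,\big]\ge V(z^*,\partial D)-V_D(z^*,\{y\}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from Lemma \ref{lem:flux}, with $t\to\infty$, and Theorem \ref{thm:upper}. Part (1) follows from part (2) and \eqref{eq:noearly}.

For (3), let $s>V_D(z^*,\{y\})$. Follow a nearly optimal path from $z^*$ to $y$ inside $D$, and then a short initial piece of a path given by the regularity of $y$. The result has energy less than $s$, ends in $\bar D^c$ and meets $\partial D$ only at $y$. Apply Lemma \ref{lem:attempts} with $G$ the open ball of radius $\eta$ around $y$. Since $\ex_z[\tau]\to\infty$ by \eqref{eq:noearly}, for small $\epsilon$ we get
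\[
\pr_z[Z(\tau)\in G]\ge\frac{e^{-s/\epsilon^2}}{4T}\,\ex_z[\tau].
\]
Theorem \ref{thm:lower} finishes the proof.
\end{proof}

We end by showing that the two restrictions on the starting point are needed.

\begin{rem}[Starting on the boundary]\label{rem:boundary}
Theorem \ref{thm:lower} can fail for $z\in D\cap\partial D$. Take $b=0$, $\sigma=1$ and $z^*=0$, and let $D_0$ be the open set constructed after Theorem \ref{thm:attraction}. Let $D$ be the union of $D_0$ and the forward orbit of a point $z\notin\bar D_0$. Assumptions \ref{A1}--\ref{A3} hold. At each rational $t>0$, the pair of first Fourier coefficients $(u_1,v_1)$ of the solution of \eqref{eq:model} has a density on $\R^2$, whereas the orbit projects to a smooth curve. So almost surely the solution is off the orbit at all these times, and $\tau_D^{\epsilon,z}=0$.
\end{rem}

\begin{rem}[Early exits]\label{rem:early}
In \cite[Theorem 7.3(2)]{GSS}, the bound \eqref{eq:shapeUB} is asserted for all $z\in D$. In fact, for each $z\in\intr D\setminus\h_1$ it fails for some $N$. Run the controlled path $U(t)z+(t^2e_1,2te_1)$ of the localized equation until it is outside $\bar D$. Let $I_0$ be its energy and $Q$ its range. The set $Q$ is compact, and it misses $\h_1$ because $U$ is a group on $\h_1$. For $r>0$ put $N_r=\{y\in\partial D:\dist(y,Q)\le r\}$. By Proposition \ref{prop:ldp}(2), the left side of \eqref{eq:shapeUB} with $N=N_r$ is at least $-I_0$ for every $r$. On the other hand, by \eqref{eq:mild} and \eqref{eq:K}, the controlled paths from $z^*$ with energy at most $s$ stay in a closed ball of $\h_1$. This ball is compact in $\e$ and misses $Q$. Hence $V_{\bar D}(z^*,N_r)\to\infty$ as $r\to0$, and the right side of \eqref{eq:shapeUB} tends to $-\infty$.
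\end{rem}

\end{document}
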